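\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathrm F}
\newcommand{\e}{\mathbf e}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Out}{Out}
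\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Delocalized $\widehat A$-genera and the moduli group of positive scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed spin manifold of dimension at least five with a metric of positive scalar curvature, and let $P(M)$ be the group of concordance classes of such metrics. We bound from below the rank of the coinvariants of $P(M)$ under any group of diffeomorphisms, in terms of the homology of the centralizers of torsion elements of $\pi_1(M)$. No assumption is made on $\pi_1(M)$. In particular, in dimensions $4k+3$ the bound conjectured by Xie and Yu holds for every fundamental group, provided the diffeomorphisms preserve the spin structure. We show that it fails for the full diffeomorphism group. The main step is the vanishing of all delocalized higher $\widehat A$-genera for proper cocompact actions on spin manifolds of positive scalar curvature.
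\end{abstract}

\section{Introduction}

Let $M$ be a closed connected spin manifold of dimension $n\geq5$ with fundamental group $\Gamma$, and assume that the space $\mathcal R^+(M)$ of positive scalar curvature metrics on $M$ is nonempty. Torsion in $\Gamma$ tends to make this space large. Botvinnik and Gilkey \cite{BG} showed this for finite groups by means of eta invariants. Piazza and Schick \cite{PS} proved that $\mathcal R^+(M)/\Diff(M)$ has infinitely many components whenever $n\equiv3\pmod4$ and $\Gamma$ has torsion.

A finer measure of size is the abelian group $P(M)$ of concordance classes, due to Stolz \cite{Stolz} and Weinberger and Yu \cite{WY}. For a subgroup $G\subset\Diff(M)$, let $P(M)_G$ be the quotient of $P(M)$ by the subgroup generated by all $[g]-[\psi^*g]$ with $\psi\in G$. Xie and Yu \cite{XY} call $\widetilde P(M)=P(M)_{\Diff(M)}$ the moduli group. Writing $N_\fin(\Gamma)$ for the number of distinct orders of nontrivial torsion elements of $\Gamma$, they proposed the following.

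\begin{conjecture*}[\cite{XY}]
If $n\geq5$ is odd, then $\rank\widetilde P(M)\geq N_\fin(\Gamma)$.
\end{conjecture*}

The main theorem of \cite{XY} asserts this for groups that are strongly finitely embeddable into Hilbert space. Later work brought in group homology, again under hypotheses on $\Gamma$. B\'arcenas and Zeidler \cite{BZ}, and then Xie, Yu and Zeidler \cite{XYZ}, gave lower bounds for the rank of $P(M)$ itself, assuming that the Baum--Connes assembly map is rationally injective. Piazza, Schick and Zenobi \cite{PSZ} treated coinvariants under finite index subgroups of $\Diff(M)$, under assumptions such as hyperbolicity. Rational injectivity of the reduced assembly map fails for some finitely generated groups, according to the recent preprint \cite{OAI2}.

In this paper we remove all hypotheses on $\Gamma$, and obtain the homological bound of \cite{XYZ} modulo diffeomorphisms. Let $\F\Gamma$ be the complex vector space with basis the finite order elements of $\Gamma$, on which $\Gamma$ acts by conjugation. Let $\F_0\Gamma$ be the span of the nontrivial ones, and $\F_0^\pm\Gamma$ the $\pm1$-eigenspaces of $\gamma\mapsto\gamma^{-1}$ in $\F_0\Gamma$. By Shapiro's lemma, $H_*(\Gamma;\F\Gamma)$ is the direct sum, over the conjugacy classes of finite order elements $\gamma$, of the homology groups $H_*(Z_\gamma;\C)$ of the centralizers. Put
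\[
\mathcal H_n(\Gamma)=\bigoplus_{l\geq1}\Big(H_{n+1-4l}(\Gamma;\F_0^+\Gamma)\oplus H_{n-1-4l}(\Gamma;\F_0^-\Gamma)\Big).
\]
A diffeomorphism of $M$ acts on this space through the induced outer automorphism of $\Gamma$, together with two signs that record its effect on the orientation and on the spin structure (see Section \ref{sec:moduli}). Both signs are trivial on the finite index subgroup $\Diff^{\rm spin}(M)$ of diffeomorphisms preserving these structures.

\begin{thma}
Let $M$ be a closed connected spin manifold of dimension $n\geq5$ with $\pi_1(M)=\Gamma$ which admits a metric of positive scalar curvature. For every subgroup $G\subset\Diff(M)$,
\[
\rank P(M)_G\ \geq\ \dim\mathcal H_n(\Gamma)_G .
\]
In particular, if $n\equiv3\pmod4$, then $\rank P(M)_{\Diff^{\rm spin}(M)}\geq N_\fin(\Gamma)$.
\end{thma}

Some restriction on the diffeomorphisms is needed in the last sentence. Taken literally, the conjecture is false in every odd dimension and for every finitely presented group with torsion.

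\begin{thmb}
For every finitely presented group $\Gamma$ and every $n\geq5$, there is a closed connected spin $n$-manifold $M$ of positive scalar curvature with $\pi_1(M)=\Gamma$ and $2\cdot\widetilde P(M)=0$.
\end{thmb}

Thus the theorems of \cite{XY} should be read as statements about $\Diff^{\rm spin}(M)$; the naturality of the higher rho invariant used there holds for that subgroup. A separate problem in dimensions $4k+1$ was pointed out in \cite[Remark 3.3]{XYZ}. In those dimensions Theorem A gives the bound of Corollary \ref{cor:zero}(ii), and we do not decide whether $N_\fin(\Gamma)$ is also a lower bound for spin diffeomorphisms (see Remark \ref{rem:open}).

We deduce Theorem A from a vanishing theorem. A proper cocompact spin $\Gamma$-manifold $X$ has a class $\hA(X)\in H_*(\Gamma;\F\Gamma)$, built from the fixed point contributions to the index of the Dirac operator (see Section \ref{sec:class}).

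\begin{thmc}
Let $\Gamma$ be any discrete group, and $X$ a proper cocompact spin $\Gamma$-manifold without boundary. If $X$ has an invariant metric of positive scalar curvature, then $\hA(X)=0$.
\end{thmc}

Pairing with classes restricted from $H^*(\Gamma;\R)$ gives the vanishing conjectured by Guo and Mathai \cite[Conjecture 1.1]{GM}. For free actions, Theorem C is a recent theorem of Ma, Wang, Xie, Yu and Zhu \cite{MWXYZ}, which builds on OpenAI's proof that positive scalar curvature forces rational inessentiality \cite{OAI1}. The components of $\hA(X)$ needed for Theorem A are those at nontrivial group elements, and they do not occur for free actions.

Our proof owes its analytic scheme to \cite{OAI1,MWXYZ}. A list of functions is shortened, one function at a time, by graph deformations of the metric in the spirit of Schoen and Yau \cite{SY}. The decreases of the inverse metric telescope, so that the loss of scalar curvature is only logarithmic in the number of functions. The result is applied to a family over an auxiliary manifold, as in \cite{GL,CGM}.

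The difficulty with fixed points is that a finite order element $\gamma$ permutes the functions in the list, so treating them one at a time destroys the symmetry. Our new step is to deform only $\gamma$-invariant functions, and to do so without enlarging their supports. The information lost in passing to invariant functions is then recovered from the connected components of the supports, which costs no derivatives. Since we need this invariant and support preserving form of the deformation, we prove it in full. The passage to Theorem A uses the semidirect product argument of \cite{XY} and the manifolds constructed in \cite{XYZ}.

Section \ref{sec:pre} collects background material. Section \ref{sec:def} contains the deformation theorem, and Section \ref{sec:van} the proof of Theorem C. Theorems A and B are proved in Section \ref{sec:moduli}.

\section{Preliminaries}\label{sec:pre}

Metrics on manifolds with boundary are taken to be products near the boundary. A spin $\Gamma$-manifold is a spin manifold with a $\Gamma$-action and a lift of this action to the spin structure.

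\subsection{Stolz's sequence}
Let $\Pos_n(\Gamma)$ be the bordism group of free cocompact spin $\Gamma$-manifolds of dimension $n$ with invariant positive scalar curvature metrics. Let $R_{n+1}(\Gamma)$ be the bordism group of compact spin $(n+1)$-manifolds over $B\Gamma$ with a positive scalar curvature metric on the boundary. There is an exact sequence
\begin{equation}\label{eq:stolz}
\Pos_{n+1}(\Gamma)\to\Omega^{\rm spin}_{n+1}(B\Gamma)\to R_{n+1}(\Gamma)\xrightarrow{\partial}\Pos_n(\Gamma)\to\Omega_n^{\rm spin}(B\Gamma).
\end{equation}
For $M$ as in Theorem A and $g,g'\in\mathcal R^+(M)$, let $i(g,g')\in R_{n+1}(\Gamma)$ be the class of $M\times[0,1]$ with boundary metrics $g$ and $g'$. It satisfies $i(g,g')+i(g',g'')=i(g,g'')$.

\begin{theorem}[{\cite[Theorem 1.1]{Stolz}, \cite[Section 4]{XYZ}}]\label{thm:stolz}
Let $g_M$ be the base metric used to define $P(M)$. Then $g\mapsto i(g_M,g)$ is a bijection from the set of concordance classes onto $R_{n+1}(\Gamma)$, and a group isomorphism $P(M)\cong R_{n+1}(\Gamma)$.
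\end{theorem}

Hence $\partial[g]=[M,g]-[M,g_M]$ defines a homomorphism from $P(M)$ onto the kernel of $\Pos_n(\Gamma)\to\Omega_n^{\rm spin}(B\Gamma)$.

\subsection{The delocalized $\widehat A$-class}\label{sec:class}
Let $X$ be a proper cocompact spin $\Gamma$-manifold with an invariant metric. The fixed set $X^\gamma$ of an element $\gamma$ has even codimension. Let $\widehat A_\gamma(X)$ be the integrand of the Atiyah--Segal--Singer fixed point formula \cite[Chapter 6]{BGV}. It is a closed form of even degree on $X^\gamma$, twisted by the orientation bundle. It is the product of $\widehat A(X^\gamma)$ and a characteristic form of the normal bundle, so it is defined in odd dimensions as well. If $X$ is closed and even dimensional and $V$ is an equivariant bundle, the formula reads
\[
\ind_\gamma(D_V)=\int_{X^\gamma}\widehat A_\gamma(X)\ch_\gamma(V).
\]

For any proper cocompact $\Gamma$-space, the centralizer $Z_\gamma$ acts cocompactly on the fixed set of $\gamma$, and only finitely many conjugacy classes have fixed points. A class $c\in H^*(Z_\gamma;\C)$ pulls back to $H^*_{Z_\gamma}(X^\gamma;\C)$, where it is represented by an invariant closed form. Define $\hA_\gamma(X)\in H_*(Z_\gamma;\C)$ by the orbifold integral
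\begin{equation}\label{eq:class}
\langle\hA_\gamma(X),c\rangle=\int_{Z_\gamma\backslash X^\gamma}\widehat A_\gamma(X)\wedge c .
\end{equation}
The sum of these classes over the conjugacy classes is $\hA(X)\in H_*(\Gamma;\F\Gamma)$; compare \cite{BC}. Equivalently, the forms $\widehat A_\gamma(X)$ define by Poincar\'e duality an equivariant homology class of $IX=\{(\gamma,x):\gamma x=x\}$, which is pushed forward along $(\gamma,x)\mapsto\gamma$. We write $\hA_0(X)$ for the component in $H_*(\Gamma;\F_0\Gamma)$. This component is also defined if $X$ has a boundary on which the action is free.

We use two formal properties.
\begin{enumerate}[(a)]
\item The class $\hA$ is additive and changes sign with the orientation. If the lifts to the spin structure are multiplied by a character $\chi\colon\Gamma\to\{\pm1\}$, then $\hA_\gamma$ is multiplied by $\chi(\gamma)$.
\item If the kernel of $\alpha\colon\Gamma\to\Gamma'$ acts freely on $X$, then $\hA(\Gamma'\times_\Gamma X)=\alpha_*\hA(X)$. Indeed, $I(\Gamma'\times_\Gamma X)=\Gamma'\times_\Gamma IX$.
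\end{enumerate}

\subsection{Weighted scalar curvature and the relative index}
For a metric $h$ and a function $\omega$, put
\[
S(h,\omega)=\Scal_h-2\Delta\omega-|d\omega|^2,\qquad \dv_\omega\nu=\dv\nu+\nu(\omega),
\]
where $\Delta=\dv\nabla$. Expanding $\int|d\varphi-\frac12\varphi\,d\omega|^2\geq0$ gives $\int(4|d\varphi|^2+\Scal_h\varphi^2)\geq\int S(h,\omega)\varphi^2$ for compactly supported $\varphi$. By the Lichnerowicz formula and Kato's inequality, a twisted Dirac operator therefore satisfies
\begin{equation}\label{eq:lich}
\|D_V\sigma\|^2\geq\int\Big(\tfrac14S(h,\omega)-c_0|R^V|\Big)|\sigma|^2
\end{equation}
on compactly supported spinors. Here $R^V$ is the curvature of $V$, and $c_0$ depends only on the dimension.

The next lemma is an equivariant case of the relative index theorem \cite{GL}. We recall the argument of Bunke \cite{Bunke}.

\begin{lemma}\label{lem:rel}
Let a finite group $C$ act isometrically on a complete even dimensional spin $C$-manifold $E$. Let $V_0,V_1$ be equivariant Hermitian bundles with invariant connections, identified outside a compact set. If $D_{V_0}$ and $D_{V_1}$ are invertible, then for every $\gamma\in C$
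\[
\int_{E^\gamma}\widehat A_\gamma(E)\,(\ch_\gamma V_1-\ch_\gamma V_0)=0 .
\]
\end{lemma}
\begin{proof}
Choose a compact invariant domain whose interior contains the compact set. Let $E'$ be its double, with the metric smoothed invariantly near the seam. Let $V_i'$ equal $V_i$ on the first half of $E'$ and $V_0$ on the second. Choose an invariant collar in the first half on which $V_0=V_1$ and the metric is unchanged. Rotation through an invariant angle that passes from $0$ to $\pi/2$ across the collar defines an equivariant unitary. It conjugates $D_{V_1}\oplus D_{V_0'}$ to $D_{V_0}\oplus D_{V_1'}$, up to a compactly supported term of order zero. Hence $D_{V_0'}$ and $D_{V_1'}$ have the same equivariant index. Now apply the fixed point formula on $E'$.
\end{proof}

\section{Invariant deformations of the metric}\label{sec:def}

Let $(X,g)$ be a connected Riemannian $n$-manifold whose isometry group acts cocompactly. Let $E\to Y$ be a flat bundle with fibre $X$ and isometric holonomy over a closed manifold $Y$, and let a group $C$ act on $E$ by isometries of the fibres. In this section all metrics, derivatives and curvatures are taken along the fibres.

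Write $C_b^k$ and $C_b^{k,\alpha}$ for the spaces of uniformly $C^k$ and uniformly H\"older tensor fields on $X$. A fibrewise tensor field on $E$ is \emph{tame} if, in flat trivializations, it is a smooth function on $Y$ with values in $C_b^k$ for every $k$.

\begin{theorem}\label{thm:def}
Let $f_1,\dots,f_m\geq0$ be smooth compactly supported $C$-invariant functions on $E$ with $|df_i|_g\leq L$. Suppose that each point lies in at most $q$ of their supports, where $q\geq3$. For every $\varepsilon>0$ there are a metric $h\geq g$ and functions $\omega,\bar f_1,\dots,\bar f_m$, all tame and $C$-invariant, such that
\begin{enumerate}[\rm(i)]
\item $\bar f_i\geq\max(0,f_i-\frac12)$ and $\supp\bar f_i\subset\supp f_i$;
\item $|d\bar f_i|_h\leq\varepsilon$;
\item $S(h,\omega)\geq\Scal_g-10^5\,nL^2\log q$.
\end{enumerate}
\end{theorem}

We first compute the effect of stretching a metric across the level sets of a function.

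\begin{lemma}\label{lem:id}
Let $u$ have no critical points, and put $v=|du|_h$ and $\e=\nabla u/v$. Let $c>0$ and $s$ be smooth functions with $c^2+s^2=1$, and set
\begin{equation}\label{eq:new}
h'=h+\frac{s^2}{c^2v^2}\,du\otimes du,\qquad\omega'=\omega+\log c,\qquad\mu=\dv_\omega(s\e).
\end{equation}
Then
\begin{align*}
S(h',\omega')-S(h,\omega)={}&\mu^2+2s\,\e(\mu)+\e(s)^2+\e(c)^2+s^2|\II|^2\\
&+|\nabla^\top\log v|^2-|\nabla^\top\log(cv)|^2,
\end{align*}
where $\II$ and $\nabla^\top$ are the second fundamental form and the gradient of the level sets of $u$.
\end{lemma}
\begin{proof}
Locally $h=v^{-2}du^2+k_u$, where $k_u$ is the metric of the level set. Put $\ell=-\log v$ and $H_0=\tr\II$. The Gauss equation and the variation formula for the mean curvature give
\[
\Scal_h=\Scal_{k_u}-2\Delta^\top\ell-2|\nabla^\top\ell|^2-|\II|^2-H_0^2-2\e(H_0).
\]
Moreover $\Delta\omega=\Delta^\top\omega+\langle\nabla^\top\ell,\nabla^\top\omega\rangle+\e(\e(\omega))+H_0\e(\omega)$. With $H=\dv_\omega\e=H_0+\e(\omega)$, these combine to
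\[
S(h,\omega)=S(k_u,\omega+\ell)-|\nabla^\top\ell|^2-|\II|^2-H^2-2\e(H).
\]
Passing to $(h',\omega')$ changes neither $k_u$ nor $\omega+\ell$. It replaces $v,\e,\II,H$ by $cv,\ c\e,\ c\,\II,\ cH+\e(c)$. Let a dot denote differentiation along $\e$. It remains to check that
\[
H^2+2\dot H-(cH+\dot c)^2-2c\,(cH+\dot c)^{\textstyle\cdot}=\mu^2+2s\dot\mu+\dot s^2+\dot c^2 .
\]
We have $\mu=sH+\dot s$, \ $c\dot c=-s\dot s$ and $-c\ddot c=\dot c^2+\dot s^2+s\ddot s$. So both sides equal $s^2H^2+2s^2\dot H+4s\dot sH+2s\ddot s+2\dot s^2+\dot c^2$.
\end{proof}

Fix $L,w>0$ and $q\geq3$, and put $\delta=1/q$ and $\theta=1-1/\log q\in(0,1)$. Choose a smooth concave nondecreasing function $r\colon[0,\infty)\to[0,1]$ with $r(t)=t$ for $t\leq\frac12$. We now take $c$ and $s$ to be the functions of $v$ given by
\[
c^{-2}=t^2\big(r(t)^{-2}+\delta^2\big),\qquad s=\sqrt{1-c^2},\qquad t=4v/L .
\]
Since $t/r(t)$ is nondecreasing, they have the following properties.
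\begin{enumerate}[(P1)]
\item $0\leq s<1$ and $ds/dv>0$. For $v\leq L/8$ one has $s=\delta t/\sqrt{1+\delta^2t^2}\leq\delta$.
\item $cv\leq L/4$, and $0\leq d\log(cv)/d\log v\leq1$.
\end{enumerate}
For a function $u$, put $\nu=s\e$ and $b=\sqrt{s^2+\delta^2}$. By (P1), the quantities $\nu$, $b$, $h'$ and $\omega'$ depend smoothly on $du$, also where $du=0$. Given a function $f$, consider the equation
\begin{equation}\label{eq:pde}
\dv_\omega\nu=b^\theta\,p(u-f),\qquad p(z)=\frac{2L\log q}{w}\tan\frac zw .
\end{equation}
Note that
\begin{equation}\label{eq:ricc}
p'=\frac{2L\log q}{w^2}+\frac{p^2}{2L\log q}.
\end{equation}

\begin{lemma}\label{lem:solve}
Let $h\geq g$, $\omega$ and $f$ be tame and $C$-invariant. On each fibre, \eqref{eq:pde} has a unique solution $u\in C_b^{2,\alpha}$ with $\sup|u-f|<\pi w/2$. These solutions form a tame $C$-invariant function on $E$.
\end{lemma}
\begin{proof}
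We work on one fibre. We have $\dv\nu=a^{ij}\nabla_i\nabla_ju$, where
\[
a=\frac{ds}{dv}\,\e\otimes\e+\frac sv\,(h^{-1}-\e\otimes\e)
\]
is a smooth positive definite function of $du$. Thus the linearization of \eqref{eq:pde}, at any $u\in C_b^{2,\alpha}$ with $\sup|u-f|<\pi w/2$, is uniformly elliptic. Its coefficient of order zero is $-b^\theta p'\leq-\lambda$, where $\lambda=2\delta^\theta w^{-2}L\log q>0$.

We use Omori's maximum principle \cite{Omori}: a $C^2$ function that is bounded above approaches its supremum along a sequence on which its gradient tends to zero and its Hessian is at most $o(1)$. This principle, Schauder estimates and an exhaustion of $X$ show that the linearization is an isomorphism $C_b^{k+2,\alpha}\to C_b^{k,\alpha}$ whenever $u\in C_b^{k+2,\alpha}$. Averaging the linearization over the segment between two solutions proves uniqueness. By Schauder estimates, each solution lies in every $C_b^k$.

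For existence, replace $f$ by $\tau f$ with $0\leq\tau\leq1$. At $\tau=0$ the function $u=0$ is a solution, and the set of $\tau$ admitting a solution is open. To see that it is closed we prove two bounds, uniform in $\tau$. We write $f$ for $\tau f$.

First, along an Omori sequence for $u-f$ we have $du-df\to0$ and $\nabla^2u\leq\nabla^2f+o(1)$. The equation then bounds $\delta^\theta p(\sup(u-f))$ from above in terms of $f$, $h$ and $\omega$. The infimum is treated in the same way. So $|u-f|$ stays uniformly below $\pi w/2$.

Second, at a point where $v>0$, let $U=\nabla^2u$ and let $\pi_\perp$ be the projection onto $\e^\perp$. Then $\nabla\nu=aU$, $\nabla\e=v^{-1}\pi_\perp U$ and $\nabla_\e\nu=a\nabla v$. Commuting derivatives gives
\[
\e(\dv_\omega\nu)=\dv_\omega(a\nabla v)-v^{-1}\tr(\pi_\perp UaU)-s\,(\Ric-\nabla^2\omega)(\e,\e),
\]
and the trace is nonnegative. Suppose $\sup v>\sup|df|$. Along an Omori sequence for $v^2$, we have $\dv_\omega(a\nabla v)\leq o(1)$. By \eqref{eq:pde}, the left side equals $b^\theta p'\cdot(v-\e(f))+o(1)$. Therefore
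\[
\sup v\leq\sup|df|+\lambda^{-1}\sup|\Ric-\nabla^2\omega| .
\]

With these bounds the equation is uniformly elliptic, with bounded right side. The interior H\"older estimate for the gradient \cite[Theorem 13.1]{GT} and Schauder estimates bound $u$ in every $C_b^k$. This proves closedness, and hence existence.

Finally, the implicit function theorem in $C_b^{k,\alpha}$ gives smooth dependence on the point of $Y$. By uniqueness, the solutions are independent of the trivialization and are $C$-invariant.
\end{proof}

\begin{lemma}\label{lem:step}
In Lemma \ref{lem:solve}, suppose that $|df|_{h_0}\leq L$ for some metric $h_0\leq h$. Define $h'$ and $\omega'$ by \eqref{eq:new}. Then $h'^{-1}=h^{-1}-\nu\otimes\nu$, $\ |du|_{h'}\leq L/4$, and
\[
S(h',\omega')\geq S(h,\omega)-\frac{12L^2\log q}{w^2}\Big(8|\nu|_{h_0}^2+\frac2q\mathbf 1_{\supp f}\Big).
\]
\end{lemma}
\begin{proof}
The formula for $h'^{-1}$ is immediate, and $|du|_{h'}=cv\leq L/4$.

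Consider first a point where $du\neq0$. By Lemma \ref{lem:id} and (P2), the change in $S$ is at least $\mu^2+2s\,\e(\mu)+\e(s)^2$, where $\mu=b^\theta p$. We have
\[
2s\,\e(\mu)=2sb^\theta p'\cdot(v-\e(f))+2\theta\,\frac{s^2}{b^2}\,\mu\,\e(s).
\]
Completing the square in $\e(s)$, and using $1-\theta^2\geq1-\theta=1/\log q$, we get
\[
S(h',\omega')-S(h,\omega)\geq\frac{b^{2\theta}p^2}{\log q}-2sb^\theta p'\cdot(\e(f)-v)_+ .
\]
Insert \eqref{eq:ricc}. Since $\e(f)\leq L$ and $s\leq s^\theta\leq b^\theta$, the terms containing $p^2$ have a nonnegative sum. Also $b^\theta\leq b\,\delta^{-1/\log q}\leq3b$. Hence
\[
S(h',\omega')-S(h,\omega)\geq-\frac{12L\log q}{w^2}\;b\,s\,(\e(f)-v)_+ .
\]
The right side vanishes unless $\e(f)>v$. In that case the point lies in $\supp f$. Put $\sigma=|\nu|_{h_0}\leq1$, so that $s\,\e(f)=\nu(f)\leq L\sigma$. If $v\leq L/8$, then $s\leq\delta$. If $v>L/8$, then $sL/8\leq s\,\e(f)\leq L\sigma$. In both cases $b\leq s+\delta\leq8\sigma+2\delta$. Thus $b\,s\,(\e(f)-v)_+\leq L(8\sigma^2+2\delta)$, as required.

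The inequality extends to the closure of $\{du\neq0\}$, since $\supp f$ is closed. Near any other point, $(h',\omega')=(h,\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:def}]
We first describe one \emph{pass}, with parameters $L$ and $w$. It starts from a pair $(h_0,\omega_0)$ with $|df_i|_{h_0}\leq L$ for all $i$. For $i=1,\dots,m$, apply Lemmas \ref{lem:solve} and \ref{lem:step} to $(h_{i-1},\omega_{i-1},f_i)$, obtaining $u_i$, $\nu_i$ and $(h_i,\omega_i)$. Then
\[
\sum_i\nu_i\otimes\nu_i=h_0^{-1}-h_m^{-1}\leq h_0^{-1},\qquad\text{so}\qquad\sum_i|\nu_i|^2_{h_0}\leq n .
\]
At most $q$ supports contain a given point. The total decrease of $S$ is therefore at most $12(8n+2)w^{-2}L^2\log q\leq120\,nw^{-2}L^2\log q$.

Choose a smooth function $\zeta\geq0$ on $\R$ with $0\leq\zeta'\leq1$, with $\zeta(z)=0$ for $z\leq2w$, and with $\zeta(z)\geq z-3w$. Put $f_i^{\rm new}=\zeta(u_i)$. Since $|u_i-f_i|<2w$, we have $\supp f_i^{\rm new}\subset\supp f_i$ and $f_i^{\rm new}\geq f_i-5w$. Since the metrics increase, $|df_i^{\rm new}|_{h_m}\leq L/4$. All data remain tame and $C$-invariant.

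Starting from $(g,0)$, perform passes with parameters $4^{-j}L$ and $2^{-j}/20$ for $j=0,1,2,\dots$, and stop when the gradients are at most $\varepsilon$. Each function decreases by at most $\sum_j5\cdot2^{-j}/20=\frac12$. The weighted scalar curvature decreases by at most $48000\,nL^2\log q\sum_j4^{-j}\leq10^5nL^2\log q$.
\end{proof}

\section{The vanishing theorem for proper actions}\label{sec:van}

In this section we prove Theorem C. The manifold $X$ is a finite union of manifolds induced from stabilizers of components. By Section \ref{sec:class}(b), we may therefore assume that $X$ is connected. Let $n=\dim X$ and $\Scal_g\geq\kappa>0$. Fix an element $\gamma$ of finite order $d$ with $X^\gamma\neq\emptyset$, and put $C=\langle\gamma\rangle$ and $Z=Z_\gamma$. We must show that \eqref{eq:class} vanishes for every $c\in H^j(Z;\C)$. We may assume $j\equiv n\pmod 2$, since otherwise it vanishes for degree reasons.

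\subsection{The choice of scale}
Fix an orbit $\Sigma=\Gamma x_0$, and $r_0>0$ such that $\Sigma$ is $r_0$-dense in $X$. There is a constant $K$ such that every closed ball of radius $r\geq1$ contains at most $\exp(Kr)$ points of $\Sigma$.

For $R\geq\max(1,4r_0)$, let $P$ be the Rips complex of probability measures on $\Sigma$ whose support has diameter at most $4dR$. It is a proper cocompact $\Gamma$-complex of dimension $k\leq\exp(4dKR)$. Put $q=(2k+3)\exp(KR)$. Then $\log q=O(R)$, so we can fix $R$ so large that
\begin{equation}\label{eq:scale}
10^5\,n\,(2/R)^2\log q\leq\kappa/2 .
\end{equation}
Let $N\in\{2k+1,2k+2\}$ have the same parity as $n$.

\subsection{The parameter manifold}
The fixed set $Q=P^\gamma$ is a subcomplex of the barycentric subdivision of $P$, and $Z$ acts on it properly and cocompactly. The following construction is adapted from \cite[Section 3]{OAI1}.

\begin{lemma}\label{lem:par}
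There are a closed stably parallelizable $N$-manifold $Y$, a principal $Z$-cover $\widetilde Y\to Y$, and a class $\beta\in H_c^N(Q\times_Z\widetilde Y;\C)$ whose pullback to $\{a\}\times\widetilde Y$ has integral $1$ for every $a\in Q$.
\end{lemma}
\begin{proof}
The chain complex $C_*(Q;\C)$ consists of finitely generated projective $\C Z$-modules and has dimension at most $k$. So there is an equivariant, augmentation preserving chain map from it to $C_*(EZ;\C)$. The image is carried by the preimage of a finite subcomplex of $BZ$ of dimension at most $k$. This subcomplex is homotopy equivalent to a compact codimension zero submanifold $Y_0\subset\R^N$.

Let $Y=\partial(Y_0\times[0,1])\subset\R^{N+1}$, with corners rounded. It retracts onto a copy of $Y_0$, and we pull back the cover along the retraction. Triangulate $Y$, and identify the chains of the dual cell decomposition of $\widetilde Y$ with compactly supported simplicial cochains. We obtain an equivariant chain map
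\[
C_*(Q;\C)\to C_c^{N-*}(\widetilde Y;\C)
\]
sending each vertex to a cochain of integral $1$.

The group $Z$ acts freely on the cells of $Q\times\widetilde Y$, and cocompactly on $Q$. Hence $\Hom_Z(C_*(Q),C_c^*(\widetilde Y))$ is the compactly supported cellular cochain complex of $Q\times_Z\widetilde Y$. Up to the usual signs, our chain map is an $N$-cocycle in this complex. Let $\beta$ be its class. The assertion holds at the vertices of $Q$, and hence at every point by homotopy invariance.
\end{proof}

Consider the flat bundles
\[
E=X\times_Z\widetilde Y,\qquad T=P\times_Z\widetilde Y
\]
over $Y$. Since $C$ is central in $Z$, it acts on both through the first factor, with $E^\gamma=X^\gamma\times_Z\widetilde Y$ and $T^\gamma=Q\times_Z\widetilde Y$. The manifold $E$ is an even dimensional spin $C$-manifold.

Call a continuous $C$-equivariant map $\phi\colon E\to T$ \emph{controlled} if $\phi[x,y]=[a,y]$, with the measure $a$ supported within distance $2dR$ of $x$. Controlled maps are proper, and any two are joined by a linear homotopy of controlled maps.

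\subsection{Controlled maps with small derivative}

\begin{proposition}\label{prop:short}
Let $E_0\subset E$ be compact and $\varepsilon>0$. There are a tame $C$-invariant pair $(h,\omega)$, with $h\geq g$ and $S(h,\omega)\geq\kappa/2$, and a controlled map $\phi$ with smooth barycentric coordinates, such that along the fibres
\[
\sum_{z\in\Sigma}|d\phi_z|_h\leq4q\varepsilon\quad\text{on }E_0 .
\]
\end{proposition}
\begin{proof}
For each $C$-orbit $o\subset\Sigma$, let $U_o$ be its open $R$-neighbourhood in $X$. Choose a smooth $C$-invariant function $f_o\colon X\to[0,1]$ with compact support in $U_o$, equal to $1$ within distance $r_0$ of $o$, and with $|df_o|\leq2/R$.

For $x\in U_o$, let $m_o(x)$ be the uniform probability measure on those points of $o$ that lie in the same connected component of $U_o$ as $x$. The map $m_o$ is \emph{locally constant and $C$-equivariant}. A component of $U_o$ is a connected union of at most $d$ balls of radius $R$. So $m_o(x)$ is supported within distance $2dR$ of $x$.

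Choose finitely many smooth functions $\rho_l\colon Y\to[0,1]$ with $\max_l\rho_l=1$. We arrange that their supports have multiplicity at most $N+1$, and that each lies in an open set over which we fix a section of $\widetilde Y$. In the resulting trivializations of $E$ and $T$, put
\[
f_{l,o}(x,y)=\rho_l(y)f_o(x),\qquad m_{l,o}(x,y)=(m_o(x),y).
\]
The $f_{l,o}$ form a locally finite family of $C$-invariant compactly supported functions on $E$. Each point lies in at most $q$ of their supports, and at each point one of them equals $1$.

Apply Theorem \ref{thm:def} to the finitely many $f_{l,o}$ whose supports meet $E_0$, and put $\bar f_{l,o}=f_{l,o}$ for the others. By \eqref{eq:scale}, $S(h,\omega)\geq\kappa/2$. Define
\[
\phi=\frac{\sum\bar f_{l,o}\,m_{l,o}}{\sum\bar f_{l,o}},
\]
as a convex combination in the fibres of $T$. The denominator is at least $\frac12$. Since $\supp\bar f_{l,o}\subset\supp f_{l,o}$, each $m_{l,o}$ is defined and locally constant near the support of its coefficient. Thus $\phi$ is controlled and has smooth coordinates. On $E_0$,
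\[
\sum_z|d\phi_z|_h\leq\frac{2\sum|d\bar f_{l,o}|_h}{\sum\bar f_{l,o}}\leq4q\varepsilon.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:zero}
For every controlled map $\phi$ and every $\eta\in H_c^{\rm even}(T^\gamma;\C)$,
\[
\int_{E^\gamma}\widehat A_\gamma(E)\wedge\phi^*\eta=0 .
\]
\end{proposition}
\begin{proof}
The integral does not depend on the choice of $\phi$. Segal's localization theorem \cite[Proposition 4.1]{Segal} says that, in equivariant $K$-theory with compact supports, the restriction $K_C^0(T)\to K_C^0(T^\gamma)=K^0(T^\gamma)\otimes R(C)$ becomes an isomorphism after inverting the characters that do not vanish at $\gamma$. Hence the classes $\ch_\gamma(\xi)$, with $\xi\in K_C^0(T)$, span $H_c^{\rm even}(T^\gamma;\C)$. We may assume $\eta=\ch_\gamma(\xi)$.

Write $\xi=[\Pi]-[\Pi_\infty]$. Here $\Pi\colon T\to\End(W)$ is an equivariant projection valued map, $W$ is a finite dimensional unitary representation of $C$, and $\Pi$ equals a constant $\Pi_\infty$ outside a compact set. By approximation, averaging and functional calculus, we may assume that $\Pi$ is locally a smooth function of $y\in Y$ and finitely many barycentric coordinates. There is one compact set $E_0\subset E$ outside which $\Pi\circ\phi=\Pi_\infty$ for all controlled $\phi$.

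Take $h,\omega,\phi$ from Proposition \ref{prop:short}. The derivative of $\Pi\circ\phi$ along the fibres has $h$-norm at most $c_1\varepsilon$, where $c_1$ depends on $\Pi$ and $q$ but not on $\varepsilon$. Use the flat connection to give $E$ the complete $C$-invariant metric $h_\tau=h\oplus\tau^2g_Y$, where $g_Y$ is a metric on $Y$. By tameness, as $\tau\to\infty$ we have, uniformly on the total space $E$,
\[
S(h_\tau,\omega)\geq\kappa/2-O(\tau^{-1}),\qquad|d(\Pi\circ\phi)|_{h_\tau}\leq c_1\varepsilon+O(\tau^{-1}).
\]
Let $V_1$ and $V_0$ be the ranges of $\Pi\circ\phi$ and $\Pi_\infty$, with the projected connections. The curvature of $V_1$ is quadratic in $d(\Pi\circ\phi)$, and $V_0$ is flat. Choose $\varepsilon$ small and then $\tau$ large. By \eqref{eq:lich}, both $D_{V_0}$ and $D_{V_1}$ are invertible. Lemma \ref{lem:rel} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem C]
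Pull $c$ back to $T^\gamma$ along $T^\gamma\to Y\to BZ$, and let $\eta=c\cup\beta$. Its degree $j+N$ is even. Since $\widehat A(Y)=1$, the class $\widehat A_\gamma(E)$ is the pullback of $\widehat A_\gamma(X)$. The pullback of $c$ to $E^\gamma$ agrees with that of its invariant representative on $X^\gamma$, since both come from $H_Z^*(\mathrm{pt};\C)$.

Represent $\phi^*\beta$ by a closed compactly supported form on $E^\gamma$. For $x\in X^\gamma$, the map $y\mapsto\phi[x,y]$ is properly homotopic in $T^\gamma$, by a linear homotopy, to $y\mapsto[a,y]$ for some $a\in Q$. By Lemma \ref{lem:par}, the integral of $\phi^*\beta$ over $\{x\}\times\widetilde Y$ is $1$. Integrating along $\widetilde Y$ in Proposition \ref{prop:zero}, we obtain
\[
0=\int_{X^\gamma\times_Z\widetilde Y}\widehat A_\gamma(X)\wedge c\wedge\phi^*\beta=\pm\int_{Z\backslash X^\gamma}\widehat A_\gamma(X)\wedge c .\qedhere
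\]
\end{proof}

\section{The moduli group of positive scalar curvature metrics}\label{sec:moduli}

We return to a manifold $M$ as in Theorem A. We first describe how diffeomorphisms act. The group
\[
\mathcal U=\{\pm1\}\times\big(\Hom(\Gamma,\{\pm1\})\rtimes\Out(\Gamma)\big)
\]
acts on $\Pos_n(\Gamma)$. The element $-1$ reverses orientations, a character $\chi$ multiplies the lifts to the spin structure, and an automorphism acts by induction. The group $\mathcal U$ also acts on $H_*(\Gamma;\F_0\Gamma)$, respectively by $-1$, by the module map $\gamma\mapsto\chi(\gamma)\gamma$, and by functoriality. The subspace $\mathcal H_n(\Gamma)$ is a direct summand for this action.

A \emph{marking} of $M$ consists of an orientation, a spin structure, and a homotopy class of maps $M\to B\Gamma$ inducing an isomorphism on $\pi_1$. The group $\mathcal U$ acts simply transitively on markings, and this action commutes with pullback by diffeomorphisms. If $\mathfrak m$ is the given marking, the equation $\psi^*\mathfrak m=a_\psi\mathfrak m$ therefore defines a homomorphism $\psi\mapsto a_\psi$ from $\Diff(M)$ to $\mathcal U$. This is the action meant in Theorem A. In $\Pos_n(\Gamma)$ we have $a_\psi[M,\psi^*g]=[M,g]$. Consequently $\partial$ descends to a homomorphism
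\begin{equation}\label{eq:desc}
P(M)_G\to\Pos_n(\Gamma)_G .
\end{equation}

Next we define a secondary invariant. Consider proper cocompact spin $\Gamma$-manifolds $W$ of dimension $n+1$, with an invariant positive scalar curvature metric, such that the action on $\partial W$ is free. The classes $[\partial W]$ form a $\mathcal U$-invariant subgroup $\mathcal K(\Gamma)\subset\Pos_n(\Gamma)$.

\begin{proposition}\label{prop:rho}
The formula $\varrho[\partial W]=\hA_0(W)$ defines a $\mathcal U$-equivariant homomorphism
\[
\varrho\colon\mathcal K(\Gamma)\to H_*(\Gamma;\F_0\Gamma),
\]
which is natural for inclusions of groups.
\end{proposition}
\begin{proof}
Suppose $[\partial W]=0$. Glue to $W$ a free null-bordism of positive scalar curvature. This produces a manifold $X$ as in Theorem C with $\hA_0(X)=\hA_0(W)$. Hence $\hA_0(W)=0$. The rest follows from Section \ref{sec:class}(a) and (b).
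\end{proof}

We extend $\varrho$ linearly to $\mathcal K(\Gamma)\otimes\C$. The first half of the next proof follows the idea of Xie and Yu \cite{XY}.

\begin{proposition}\label{prop:coinv}
Let $G\subset\mathcal U$ be a subgroup. If $x\in\mathcal K(\Gamma)\otimes\C$ vanishes in $(\Pos_n(\Gamma)\otimes\C)_G$, then $\varrho(x)$ vanishes in $H_*(\Gamma;\F_0\Gamma)_G$.
\end{proposition}
\begin{proof}
Suppose first that $G\subset\Out(\Gamma)$. Write $x=\sum_{i=1}^m(1-\alpha_{i*})x_i$, with automorphisms $\alpha_i$ representing elements of $G$. Let $\Gamma'=\Gamma\rtimes\mathbb F_m$, where the generators of the free group $\mathbb F_m$ act by the $\alpha_i$. These automorphisms become inner in $\Gamma'$, so $x$ maps to zero in $\Pos_n(\Gamma')\otimes\C$. By naturality, $\varrho(x)$ maps to zero in $H_*(\Gamma';\F_0\Gamma')$.

Since $\mathbb F_m$ is torsion free, $\F_0\Gamma'=\F_0\Gamma$. Since it has homological dimension one, the Hochschild--Serre spectral sequence gives an injection
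\[
H_*(\Gamma;\F_0\Gamma)_{\mathbb F_m}\hookrightarrow H_*(\Gamma';\F_0\Gamma').
\]
This proves the assertion in the first case.

In general, $\Hom(\Gamma,\{\pm1\})$ is finite, so $G$ has a normal subgroup $G_1$ of finite index contained in $\Out(\Gamma)$. Let $x'=\sum ax$, where $a$ runs over representatives of $G/G_1$. Then $x'$ vanishes in the $G_1$-coinvariants, and hence so does $\varrho(x')$. In the $G$-coinvariants, $\varrho(x')=[G:G_1]\,\varrho(x)$.
\end{proof}

To realize homology classes we use the following result, which we state in terms of characters.

\begin{theorem}[{\cite[Theorem 3.2]{XYZ}}]\label{thm:xyz}
Let $d\geq2$ and let $m\geq4$ be even. Consider closed spin $\Z/d$-manifolds $B$ of dimension $m$ on which the action is free outside an invariant submanifold of codimension $4$. The characters $\sigma\mapsto\ind_\sigma(D_B)$ span the space of functions $\varphi\colon\Z/d\to\C$ with $\varphi(\sigma^{-1})=(-1)^{m/2}\varphi(\sigma)$.
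\end{theorem}

Let $\mathcal K'$ be the kernel of $\mathcal K(\Gamma)\to\Omega_n^{\rm spin}(B\Gamma)$. The construction in the next proof is that of \cite{XYZ}.

\begin{proposition}\label{prop:real}
The space $\varrho(\mathcal K'\otimes\C)$ contains $\mathcal H_n(\Gamma)$.
\end{proposition}
\begin{proof}
Let $\gamma$ have order $d\geq2$, and put $C=\langle\gamma\rangle$ and $Z=Z_\gamma$. For $\sigma\in C\setminus\{1\}$, let $\iota_\sigma\colon H_*(Z;\C)\to H_*(\Gamma;\F_0\Gamma)$ be induced by the $Z$-fixed vector $\sigma\in\F_0\Gamma$. Rational homology is spanned by stably framed manifolds. So $\mathcal H_n(\Gamma)$ is spanned by the classes
\begin{equation}\label{eq:gen}
\iota_\gamma[N]+(-1)^{m/2}\iota_{\gamma^{-1}}[N],
\end{equation}
where $\gamma$ varies, $m\geq4$ is even, and $N\to BZ$ is a closed stably framed manifold of dimension $n+1-m$.

Let $\widetilde N$ be the corresponding $Z$-cover, and let $B$ be as in Theorem \ref{thm:xyz}. Let $U\subset B$ be a closed invariant tubular neighbourhood of the codimension $4$ submanifold. Give its fibres torpedo metrics, and assemble them using an invariant connection. If the fibres are small enough, $\widetilde N\times U$ has a $(Z\times C)$-invariant metric of positive scalar curvature, which is a product near the boundary.

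The kernel of the multiplication map $Z\times C\to\Gamma$ acts freely on $\widetilde N\times B$. So
\[
W=\Gamma\times_{Z\times C}(\widetilde N\times U)
\]
is a proper cocompact spin $\Gamma$-manifold. Its boundary also bounds the free $\Gamma$-manifold induced from $\widetilde N\times\overline{B\setminus U}$. Thus $[\partial W]\in\mathcal K'$. Since $\widehat A(N)=1$, the fixed point formula for $B$ and Section \ref{sec:class}(b) give
\[
\varrho[\partial W]=\pm\frac1d\sum_{\sigma\in C\setminus\{1\}}\ind_\sigma(D_B)\,\iota_\sigma[N].
\]
By Theorem \ref{thm:xyz}, a linear combination of these classes equals \eqref{eq:gen}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $V$ be the image of $\mathcal K'\otimes\C$ in $(\Pos_n(\Gamma)\otimes\C)_G$. By \eqref{eq:stolz} and Theorem \ref{thm:stolz}, $V$ is contained in the image of $P(M)_G\otimes\C$ under \eqref{eq:desc}. By Proposition \ref{prop:coinv}, $\varrho$ induces a linear map $V\to H_*(\Gamma;\F_0\Gamma)_G$. By Proposition \ref{prop:real}, its image contains the direct summand $\mathcal H_n(\Gamma)_G$. Therefore
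\[
\rank P(M)_G\geq\dim V\geq\dim\mathcal H_n(\Gamma)_G .
\]
The last assertion of the theorem is part of the following corollary.
\end{proof}

\begin{corollary}\label{cor:zero}
Let $G=\Diff^{\rm spin}(M)$, and let $\mathcal O$ be the set of $G$-orbits of conjugacy classes of nontrivial torsion elements of $\Gamma$.
\begin{enumerate}[\rm(i)]
\item If $n\equiv3\pmod4$, then $\rank P(M)_G$ is at least the number of sets $\{O,O^{-1}\}$ with $O\in\mathcal O$. This number is at least $N_\fin(\Gamma)$.
\item If $n\equiv1\pmod4$, then $\rank P(M)_G$ is at least the number of sets $\{O,O^{-1}\}$ with $O\in\mathcal O$ and $O\neq O^{-1}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The two numbers are the dimensions of $H_0(\Gamma;\F_0^+\Gamma)_G$ and $H_0(\Gamma;\F_0^-\Gamma)_G$. Automorphisms and inversion preserve the order of an element.
\end{proof}

\begin{corollary}
If $\mathcal H_n(\Gamma)_G\neq0$ for some subgroup $G\subset\Diff(M)$ of finite index, then $\mathcal R^+(M)/\Diff(M)$ has infinitely many connected components.
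\end{corollary}
\begin{proof}
The set of $G$-orbits in $\pi_0\mathcal R^+(M)$ surjects onto the infinite group $P(M)_G$. Each $\Diff(M)$-orbit is a finite union of $G$-orbits. As the components of $\mathcal R^+(M)$ are open, different $\Diff(M)$-orbits give different components of the quotient.
\end{proof}

We finish with the counterexamples.

\begin{proof}[Proof of Theorem B]
Let $V\subset\R^n$ be a smooth regular neighbourhood of a finite $2$-complex with fundamental group $\Gamma$. Let $M=\partial(V\times[-1,1])\subset\R^{n+1}$, with corners rounded symmetrically and with the induced spin structure. The projection $M\to V$ is an isomorphism on $\pi_1$. The manifold $M$ is obtained from $S^n$ by surgeries of codimension at least $n-1\geq4$. So it admits positive scalar curvature by the surgery theorem \cite{GL80,SY79}.

The reflection $\psi(x,t)=(x,-t)$ commutes with the map $M\to V\to B\Gamma$. It carries the spin structure of $\R^{n+1}$, and hence that of $M$, to its opposite. Therefore $i(\psi^*g_M,\psi^*g)=-i(g_M,g)$ for every $g$. By Theorem \ref{thm:stolz}, this means that
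\[
[\psi^*g]-[\psi^*g_M]=-[g]\quad\text{in }P(M).
\]
In $\widetilde P(M)$ we have $[\psi^*g]=[g]$ and $[\psi^*g_M]=[g_M]=0$. Hence $2[g]=0$.
\end{proof}

\begin{remark}
For trivial $G$, the proof of Theorem A shows that $\partial P(M)\subset\Pos_n(\Gamma)$ has rank at least $\dim\mathcal H_n(\Gamma)$. By \eqref{eq:stolz}, the kernel of $\partial$ is the quotient of $\Omega_{n+1}^{\rm spin}(B\Gamma)$ by the classes of positive scalar curvature. The homomorphism $\hA$ vanishes on those classes, by the free case of Theorem C. Evaluating it on products of stably framed manifolds with powers of the K3 surface gives
\[
\rank P(M)\geq\dim\mathcal H_n(\Gamma)+\sum_{l\geq1}\dim H_{n+1-4l}(\Gamma;\C).
\]
Thus, for $n\geq5$, the lower bounds of \cite[Corollaries 1.2 and 1.4]{XYZ} hold without any assumption on the assembly map.
\end{remark}

\begin{remark}\label{rem:open}
We do not know whether $\rank P(M)_{\Diff^{\rm spin}(M)}\geq N_\fin(\Gamma)$ when $n\equiv1\pmod4$. For $\Gamma=\Z/2$, the space $\mathcal H_n(\Gamma)$ is zero and $KO_{n+1}(\R[\Z/2])$ is finite. The inequality would then require concordance classes of infinite order with vanishing relative index. A counterexample would require an upper bound for the rank of a Stolz group. The methods of this paper give neither.
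\end{remark}

\end{document}
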